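\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Fredholm-type theorems for $(p,q)$-Laplace equations\\ with two parameters: the resonant cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the solvability of the Dirichlet problem for $-\Delta_pu-\Delta_qu=\alpha|u|^{p-2}u+\beta|u|^{q-2}u+f$, where $1<q<p$. For every $\alpha$ and every $f$, a solution exists for almost all $\beta$. The corresponding operator has dense range unless $(\alpha,\beta)$ belongs to a discrete sequence of minimax points. At the first of these points, the problem is solvable for all $f$ if and only if $p<2q-1$, and the orthogonality of $f$ to the first eigenfunction is sufficient for all $p>q>1$. In dimension one, the same threshold governs every point of the sequence. An example shows that this is false in the plane.
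\end{abstract}

\section{Introduction and preliminaries}

This article concerns the solvability of
\begin{equation}\label{D}\tag{$D_{\alpha,\beta,f}$}
\left\{
\begin{aligned}
-\Delta_pu-\Delta_qu&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u+f&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $1<q<p$, $\alpha,\beta\in\R$, and $\Omega\subset\R^N$ is a bounded domain of class $C^2$ (an interval if $N=1$). We write $W=W_0^{1,p}(\Omega)$ and $\|u\|=\|\nabla u\|_p$, and we take $f\in W^*$. Solutions are the critical points of
\[
E(u)=E_{\alpha,\beta}(u)=\tfrac1pH_\alpha(u)+\tfrac1qG_\beta(u)-\dual fu,
\]
where
\[
H_\alpha(u)=\|\nabla u\|_p^p-\alpha\|u\|_p^p,\qquad G_\beta(u)=\|\nabla u\|_q^q-\beta\|u\|_q^q.
\]
We call $(\alpha,\beta)$ \emph{regular} if \eqref{D} has a solution for every $f\in W^*$, and \emph{exceptional} otherwise.

The answer depends on the spectrum of the $p$-Laplacian. Let
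\[
S=\{u\in W:\|u\|_p=1\},\qquad K(\alpha)=\{u\in S:H_\alpha'(u)=0\},\qquad R(u)=\frac{\|\nabla u\|_q^q}{\|u\|_q^q}.
\]
Thus $K(\alpha)\ne\emptyset$ exactly when $\alpha$ is an eigenvalue. Let $\mathscr F_k$ be the set of odd continuous maps from the sphere $S^{k-1}\subset\R^k$ to $S$. The numbers
\[
\lambda_k=\inf_{h\in\mathscr F_k}\max_{x\in S^{k-1}}\|h(x)\|^p
\]
are eigenvalues, $\lambda_1<\lambda_2$, and $\lambda_k\to\infty$, see \cite{DR}. They need not exhaust the spectrum \cite{Bnon}. The eigenvalue $\lambda_1$ is simple. Its positive eigenfunction $\varphi$, normalized by $\|\varphi\|_2=1$, belongs to $C^1(\overline\Omega)$ and is comparable to $\dist(\cdot,\partial\Omega)$. We put $\beta_*=R(\varphi)$.

For the equation $-\Delta_pu=\lambda_1|u|^{p-2}u+f$, there is no solution when $f\ge0$, $f\not\equiv0$ \cite{FGTT}. The role of the condition $\dual f\varphi=0$ for that equation is analysed in \cite{Tak,DGTU}. For \eqref{D}, the classical theory \cite{FNSS} shows that $(\alpha,\beta)$ is regular when $\alpha$ is not an eigenvalue. The resonant case was treated by Bobkov and Tanaka \cite[Theorems 2.1 and 2.3]{BT}, who proved the following.
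\begin{itemize}
\item[(A)] The pair $(\alpha,\beta)$ is regular if $G_\beta>0$ on all of $K(\alpha)$, or $G_\beta<0$ on all of $K(\alpha)$.
\item[(B)] At $(\lambda_1,\beta_*)$ a solution exists if $p>2q$, $f\in L^2(\Omega)$, $\dual f\varphi=0$, and, for $N\ge2$, $\partial\Omega$ is connected.
\end{itemize}
The connectedness in (B) is needed only for the improved Poincar\'e inequality of \cite{FT}, and it was removed from that inequality in \cite{BK}. For $f=0$, the geometry of $E_{\lambda_1,\beta_*}$ changes at $p=2q$, see \cite{BT18,BT22}. Bobkov \cite{B26} recently placed this fact in a general framework for perturbations having a single degree of homogeneity. Multiplicity for $f=0$ and arbitrary $\alpha$ is studied in \cite{BT24}.

Statement (A) leaves open the whole segment $\min_{K(\alpha)}R\le\beta\le\max_{K(\alpha)}R$ above each eigenvalue, and (B) covers neither $p\le2q$ nor $\dual f\varphi\ne0$. Our purpose is to treat these cases.

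Two standard facts will be used, see \cite[Section 3 and Remarks 2.4, 2.5]{BT}.
\begin{itemize}
\item[(P1)] A bounded sequence with $E'(u_n)\to0$, or with $H_\alpha'(u_n)\to0$, has a convergent subsequence. Hence $K(\alpha)$ is compact. Moreover, if $E'(u_n)\to0$ and $\|u_n\|\to\infty$, then a subsequence of $u_n/\|u_n\|$ converges in $W$ to an eigenfunction associated with $\alpha$.
\item[(P2)] Solutions $v\in W$ of $-\Delta_pv-\eps\Delta_qv=a|v|^{p-2}v+b|v|^{q-2}v+g$ form a precompact subset of $C^1(\overline\Omega)$ as long as $\eps\ge0$, $|a|$, $|b|$, $\|g\|_\infty$ and $\|v\|$ stay bounded. If $g\ge0$ and $0\not\equiv v\ge0$, then $v$ is comparable to $\dist(\cdot,\partial\Omega)$.
\end{itemize}
We pass to subsequences without comment. The letters $c,C$ in estimates denote positive constants that may change from line to line.

\section{Main results}

\subsection{Existence for arbitrary $\alpha$}

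We attach a second minimax value to each $\lambda_k$. For $\eta>0$ and $h\in\mathscr F_k$, let
\[
\mathscr F_k^\eta=\{h\in\mathscr F_k:\ \max H_{\lambda_k}\circ h\le\eta\},\qquad
m_k(h)=\max\{R(h(x)):\ H_{\lambda_k}(h(x))\ge0\}.
\]
Both sets are nonempty by the definition of $\lambda_k$. Define
\[
\beta_k=\sup_{\eta>0}\ \inf_{h\in\mathscr F_k^\eta}m_k(h),\qquad \Sigma=\{(\lambda_k,\beta_k):k\in\mathbb N\}.
\]
Lemma \ref{lem:beta} shows that $\beta_k=R(v)$ for some $v\in K(\lambda_k)$. In particular, $\beta_1=\beta_*$. Every bounded range of $\alpha$ contains only finitely many points of $\Sigma$.

\begin{theorem}\label{thm:gen}
Let $\alpha\in\R$.
\begin{enumerate}
\item If $G_\beta$ has no zero on $K(\alpha)$, then $(\alpha,\beta)$ is regular.
\item For every $f\in W^*$, the problem \eqref{D} is solvable for almost every $\beta\in\R$.
\item If $(\alpha,\beta)\notin\Sigma$, then \eqref{D} is solvable for all $f$ in a dense subset of $W^*$.
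\end{enumerate}
\end{theorem}

In (i), unlike in (A), $G_\beta$ may take both signs on $K(\alpha)$. By (i) and (ii), for a given $f$ the undecided segment is reduced to a null subset of the compact set $R(K(\alpha))$.

\subsection{The first eigenvalue}

\begin{theorem}\label{thm:first}
Let $(\alpha,\beta)=(\lambda_1,\beta_*)$.
\begin{enumerate}
\item For all $p>q>1$, the problem \eqref{D} is solvable for every $f\in W^*$ with $\dual f\varphi=0$.
\item If $p<2q-1$, then \eqref{D} is solvable for every $f\in W^*$.
\item If $p\ge2q-1$, $f_0,g\in L^\infty(\Omega)$ and $0\not\equiv g\ge0$, then \eqref{D} with $f=f_0+Mg$ has no solution when $|M|$ is large.
\end{enumerate}
In particular, $(\lambda_1,\beta_*)$ is regular if and only if $p<2q-1$.
\end{theorem}

Part (i) removes from (B) every assumption except orthogonality. The new threshold has a simple explanation. For $p<2q$, the least energy near $t\varphi$ behaves like $-c|t|^{2q-p}-t\dual f\varphi$, and the first term dominates exactly when $2q-p>1$.

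\subsection{Higher eigenvalues}

On an interval the exceptional pairs can be listed completely.

\begin{theorem}\label{thm:1d}
Let $N=1$. If $p<2q-1$, then every $(\alpha,\beta)\in\R^2$ is regular. If $p\ge2q-1$, then the exceptional pairs are exactly $(\lambda_k,\beta_k)=(k^p\lambda_1,k^q\beta_*)$, $k\in\mathbb N$.
\end{theorem}

One might expect the same dichotomy in every dimension. We disprove this for $p=2$, where the condition $p<2q-1$ reads $q>3/2$. Let $\{\phi_j\}$ be an $L^2$-orthonormal basis of Dirichlet eigenfunctions of $-\Delta$. If $\lambda_k$ is simple, then $\beta_k=R(\phi_k)$, and we put
\[
L_k=\tfrac1qG_{\beta_k}'(\phi_k),\qquad \kappa_k=\sum_{j\ne k}\frac{L_k(\phi_j)^2}{\lambda_j-\lambda_k}.
\]

\begin{theorem}\label{thm:two}
Let $p=2$ and $1<q\le(1+\sqrt5)/2$.
\begin{enumerate}
\item If $\lambda_k$ is simple, then $(\lambda_k,\beta_k)$ is regular if and only if $q>3/2$ and $\kappa_k\ne0$. Otherwise, the set of those $f$ for which \eqref{D} is solvable is not even dense.
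\item There is a smooth bounded planar domain for which $\lambda_2$ is simple and $\kappa_2=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
These results show that ``almost every'' cannot be replaced by ``every'' in Theorem \ref{thm:gen}(ii), and that $\Sigma$ must be excluded in Theorem \ref{thm:gen}(iii). We do not know whether all exceptional pairs lie in $\Sigma$ when $N\ge2$. Nor do we determine which of the points $(\lambda_k,\beta_k)$, $k\ge2$, are exceptional when $N\ge2$, beyond Theorem \ref{thm:two}.
\end{remark}

Theorem \ref{thm:gen} is proved in Section \ref{sec:I}, and Theorem \ref{thm:first} in Sections \ref{sec:II} and \ref{sec:non}. Section \ref{sec:high} contains the proofs of Theorems \ref{thm:1d} and \ref{thm:two}.

\section{Proofs. Existence I}\label{sec:I}

We use the linking by odd maps of Dr\'abek and Robinson \cite{DR}, which also underlies \cite{BT}. All maps below are continuous, and $\prec$ denotes the strict lexicographic order on $\R^2$.

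A \emph{Cerami sequence} at a level $\mu$ satisfies $E(u_n)\to\mu$ and $(1+\|u_n\|)\|E'(u_n)\|_*\to0$. If it has a bounded subsequence, then (P1) gives a solution. Combining $E(u_n)\to\mu$ with $\dual{E'(u_n)}{u_n}\to0$, we get
\begin{equation}\label{eq:cer}
\begin{aligned}
(p-q)H_\alpha(u_n)&=-pq\mu-p(q-1)\dual f{u_n}+o(1),\\
(p-q)G_\beta(u_n)&=pq\mu+q(p-1)\dual f{u_n}+o(1).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:link}
Let $k\ge1$, and let $Y=-Y\subset W$ meet the image of every odd map $S^k\to W$. Let $h_0:S^{k-1}\to W$ be odd with $\max E\circ h_0<\inf_YE$. Let $\Lambda$ be the set of extensions of $h_0$ to the closed upper hemisphere $S^k_+$. Then $E$ has a Cerami sequence at the finite level
\[
\mu=\inf_{h\in\Lambda}\max E\circ h\ \ge\ \inf_YE.
\]
\end{lemma}
\begin{proof}
The set $\Lambda$ is nonempty. Each $h\in\Lambda$ extends to an odd map of $S^k$, so it meets $Y$. Thus $\mu\ge\inf_YE>\max E\circ h_0$, and the minimax principle in Cerami's form applies, see \cite[Chapter 5]{MMP}.
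\end{proof}

We shall use repeatedly that $\|v\|_q$ is bounded away from zero on subsets of $S$ which are bounded in $W$. This follows from the compactness of the embedding $W\subset L^p(\Omega)$. In particular, $\beta_k$ is finite.

\begin{lemma}\label{lem:beta}
We have $\beta_k\in R(K(\lambda_k))$.
\end{lemma}
\begin{proof}
Write $H=H_{\lambda_k}$ and $K=K(\lambda_k)$, and fix $\delta>0$. In view of (P1), we may apply the equivariant quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{Wil} to the quotient $\|u\|^p/\|u\|_p^p$ near $S$, and then project radially onto $S$. This gives $\eta>0$ and an odd map $\theta:\{v\in S:H(v)\le\eta\}\to S$ with
\[
\|\theta(v)-v\|\le\delta,\qquad H(\theta(v))\le H(v),\qquad H(\theta(v))<0\ \text{ if }\dist(v,K)\ge\delta.
\]
Decreasing $\eta$, we may assume that $m_k\ge\beta_k-\delta$ on $\mathscr F_k^\eta$. Choose $h\in\mathscr F_k^\eta$ with $m_k(h)\le\beta_k+\delta$.

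Since $\theta\circ h\in\mathscr F_k^\eta$, there is $v$ in the image of $h$ such that $H(\theta(v))\ge0$ and $R(\theta(v))\ge\beta_k-\delta$. Then $\dist(v,K)<\delta$ and $H(v)\ge0$, so $R(v)\le\beta_k+\delta$. As $\delta\to0$, the points $v$ and $\theta(v)$ converge along a subsequence to the same $v_0\in K$, and $R(v_0)=\beta_k$.
\end{proof}

\begin{lemma}\label{lem:Y}
Let $k\ge0$ and $(\alpha,\beta)\prec(\lambda_{k+1},\beta_{k+1})$. Then $E$ is coercive and bounded below on a set $Y=-Y$ which meets the image of every odd map $S^k\to W$.
\end{lemma}
\begin{proof}
There are $\eta,\delta>0$ such that every $h\in\mathscr F_{k+1}$ meets
\[
Z=\{v\in S:H_\alpha(v)\ge\eta\}\cup\{v\in S:0\le H_\alpha(v)\le\eta,\ R(v)\ge\beta+\delta\}.
\]
This follows from the definition of $\lambda_{k+1}$ if $\alpha<\lambda_{k+1}$, and from that of $\beta_{k+1}$ if $\alpha=\lambda_{k+1}$. Hence every odd map $S^k\to W$ meets $Y=\{tv:t\ge0,\ v\in Z\}$.

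On the first part of $Z$ we have $H_\alpha(v)\ge c\|v\|^p$. The second part is bounded, and on it $G_\beta(v)\ge\delta\|v\|_q^q\ge c\|v\|^q$. Therefore, for $u\in Y$,
\[
E(u)\ge\min\{c\|u\|^p-C\|u\|^q,\ c\|u\|^q\}-\|f\|_*\|u\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:h0}
Let $k\ge1$ and $(\lambda_k,\beta_k)\prec(\alpha,\beta)$. For every $M>0$ there is an odd map $h_0:S^{k-1}\to W$ with $E\circ h_0\le-M$.
\end{lemma}
\begin{proof}
If $\alpha>\lambda_k$, take a large multiple of a map $h\in\mathscr F_k$ with $H_\alpha\circ h<0$.

Let $\alpha=\lambda_k$ and $\beta=\beta_k+2\delta$ with $\delta>0$. Given $T\ge1$, put $\eta=T^{-p}$ and choose $h\in\mathscr F_k^\eta$ with $m_k(h)<\beta-\delta$. By compactness, there is $\tau>0$ such that $R(h(x))<\beta-\delta$ whenever $H_\alpha(h(x))\ge-\tau$. At these points $G_\beta(h(x))\le-c$. Both $c$ and the bound for $\|h(x)\|$ are independent of $T$.

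Put $h_0(x)=t(x)h(x)$, where $t(x)=T+T'\max\{-H_\alpha(h(x)),0\}$ is even in $x$. If $H_\alpha(h(x))\ge-\tau$, then $t(x)^pH_\alpha(h(x))\le1$, and so
\[
E(h_0(x))\le1-ct(x)^q+Ct(x).
\]
This is at most $-M$ once $T$ is large, whatever $T'\ge0$ is. At the other points, $t(x)\ge\tau T'$ and $E(h_0(x))\le-\frac\tau pt(x)^p+Ct(x)^q$. It remains to take $T'$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $(\alpha,\beta)\notin\Sigma$. Let $k$ be the largest index with $(\lambda_k,\beta_k)\prec(\alpha,\beta)$, and set $k=0$ if there is none. Then $(\alpha,\beta)\prec(\lambda_{k+1},\beta_{k+1})$. If $k=0$, then $Y=W$ in Lemma \ref{lem:Y}, and $E$ has a global minimizer. If $k\ge1$, then Lemmas \ref{lem:link}, \ref{lem:Y} and \ref{lem:h0} give a Cerami sequence $\{u_n\}$.

(iii) The function $u_n$ solves the problem with the source $f+E'(u_n)$, which tends to $f$.

(i) By Lemma \ref{lem:beta}, the assumption implies $(\alpha,\beta)\notin\Sigma$. If $\|u_n\|\to\infty$, then $u_n/\|u_n\|$ converges to an eigenfunction $v$ by (P1). Dividing the second identity in \eqref{eq:cer} by $\|u_n\|^q$ gives $G_\beta(v)=0$, which is excluded. So $\{u_n\}$ is bounded.

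(ii) We use the monotonicity trick of Struwe and Jeanjean \cite{Str,Jea}. It suffices to consider an interval $[b_1,b_2]$ such that $\{\alpha\}\times[b_1,b_2]$ avoids $\Sigma$. The index $k$ is constant on it, and we may assume $k\ge1$. Choose $Y$ for $\beta=b_2$, and choose $h_0$ with $\max E_{\alpha,b_1}\circ h_0<\inf_YE_{\alpha,b_2}$. Since $E_{\alpha,\beta}$ is nonincreasing in $\beta$, Lemma \ref{lem:link} applies with the same $\Lambda$ for all $\beta\in[b_1,b_2]$. Its level $\mu(\beta)$ is nonincreasing, hence differentiable almost everywhere.

Let $\beta\in(b_1,b_2)$ be a point of differentiability, and write $\mu=\mu(\beta)$, $E=E_{\alpha,\beta}$. For $\eps_n\downarrow0$ there are $h_n\in\Lambda$ with
\[
\max E\circ h_n\le\max E_{\alpha,\beta-\eps_n}\circ h_n\le\mu+C\eps_n.
\]
If $u$ lies in the image of $h_n$ and $E(u)\ge\mu-\eps_n$, then
\[
\frac{\eps_n}q\|u\|_q^q=E_{\alpha,\beta-\eps_n}(u)-E(u)\le(C+1)\eps_n.
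\]
Together with $E(u)\le C$ and Ehrling's inequality $|\alpha|\|u\|_p^p\le\frac12\|u\|^p+C\|u\|_q^p$, this places all such $u$ in a fixed ball $B$.

Suppose that $E$ has no critical point. By (P1), $\|E'\|_*$ is bounded away from zero on every ball. For small $\eps>0$, \cite[Lemma 2.3]{Wil} then gives a map $\theta:W\to W$ with the following properties: $E\circ\theta\le E$; $\theta$ fixes $\{E<\mu-2\eps\}$, which contains the image of $h_0$; and $\theta$ sends $B\cap\{E\le\mu+\eps\}$ into $\{E\le\mu-\eps\}$. For large $n$ we obtain $\theta\circ h_n\in\Lambda$ and $\max E\circ\theta\circ h_n<\mu$, a contradiction.
\end{proof}

\section{Proofs. Existence II}\label{sec:II}

In this section and the next one, $(\alpha,\beta)=(\lambda_1,\beta_*)$. We write
\[
H=H_{\lambda_1},\quad G=G_{\beta_*},\quad L=\tfrac1qG'(\varphi),\quad \A_\eps(v)=\tfrac1pH'(v)+\tfrac\eps qG'(v).
\]
Thus $H\ge0$, $H(\varphi)=G(\varphi)=0$, $H'(\varphi)=0$, and
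\begin{equation}\label{eq:scale}
E'(tv)+f=\sgn(t)|t|^{p-1}\A_\eps(v),\qquad\eps=|t|^{q-p}.
\end{equation}
We decompose $u=t\varphi+w$, where $t=\ell(u):=\intO u\varphi\,dx$ and $\ell(w)=0$. The simplicity of $\lambda_1$ and compactness give $H(w)\ge c\|w\|^p$ on $\ker\ell$.

For $s>1$, put $A_s(a)=|a|^{s-2}a$ and $P_s(a,b)=|a+b|^s-|a|^s-sA_s(a)\cdot b$. We have the elementary estimates
\begin{equation}\label{eq:elem}
|A_s(a+b)-A_s(a)|\le C(|a|+|b|)^{s-2}|b|,\qquad P_s(a,b)\asymp(|a|+|b|)^{s-2}|b|^2,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. Let $b(u)=\nabla u-(u/\varphi)\nabla\varphi$. By Hardy's inequality, $\|b(u)\|_p\le C\|u\|$. Picone's identity \cite{AH}, extended to $W$ by density, gives
\begin{equation}\label{eq:pic}
H(u)=\intO P_p(\nabla u-b(u),b(u))\,dx\asymp\intO(|\nabla u|+|b(u)|)^{p-2}|b(u)|^2\,dx.
\end{equation}

For $p>2$, let $\D$ be the completion of $W$ in the norm $\|w\|_\D^2=\intO|\nabla\varphi|^{p-2}|\nabla w|^2dx$. By \cite[Lemma 2.1]{BK}, this Hilbert space embeds compactly in $L^2(\Omega)$ and continuously in $W_0^{1,r}(\Omega)$ for some $r\in(1,2]$. The improved Poincar\'e inequality (\cite{FT}, \cite[Theorem 1.2]{BK}) states that
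\begin{equation}\label{eq:FT}
H(u)\ge c\big(|t|^{p-2}\|w\|_\D^2+\|w\|^p\big).
\end{equation}
For $p\le2$ we set $r=p$.

\begin{lemma}\label{lem:stab}
Let $m=\max\{p,2\}$. For $u=t\varphi+w\ne0$,
\[
\|w\|^m\le C\|u\|^{m-p}H(u),\qquad\|\nabla w\|_r^2\le C\|u\|^{2-p}H(u).
\]
\end{lemma}
\begin{proof}
For $p>2$, both bounds follow from \eqref{eq:FT}, since $\|w\|_\D\le C\|w\|$.

For $p\le2$ they coincide. When $p<2$, this inequality was conjectured in \cite{FT} and proved by Yessirkegenov and Zhangirbayev \cite{YZ} by means of Picone's identity. We include a short argument valid for all $N\ge1$. Put $b=b(u)=b(w)$. By \eqref{eq:pic},
\[
c\|w\|^p\le H(w)\le C\|w\|^{p-1}\|b\|_p,
\]
so $\|w\|\le C\|b\|_p$. H\"older's inequality and \eqref{eq:pic} give $\|b\|_p^2\le CH(u)\|u\|^{2-p}$.
\end{proof}

Since $G(\varphi)=0$ and $\varphi\in C^1(\overline\Omega)$, we also have
\begin{equation}\label{eq:G}
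|G(u)|\le C\big(|t|^{q-1}\|\nabla w\|_1+\|w\|^q\big).
\end{equation}

\begin{lemma}\label{lem:psi}
There is $\psi\in W$ with $|\psi|\le\varphi$, $|\nabla\psi|\le|\nabla\varphi|$ and $L(\psi)<0$. Moreover, if $v=\varphi+y$ with $\ell(y)=0$ and $\|y\|\le1$, then
\[
|\dual{H'(v)}\psi|\le CH(v)^{1/2},\qquad\text{and}\qquad|G(v)|\le CH(v)^{1/2}\ \text{ if }p\le2q.
\]
\end{lemma}
\begin{proof}
Let $\psi=-(\varphi-s)^+$ with $0<s<\max\varphi$, and let $\rho=\sup_{\{\varphi>s\}}|\nabla\varphi|$. Testing the equation for $\varphi$ with $\psi$, we find
\[
\rho^{p-q}\int_{\{\varphi>s\}}|\nabla\varphi|^q\,dx\ge\int_{\{\varphi>s\}}|\nabla\varphi|^p\,dx\ge\lambda_1s^{p-q}\intO\varphi^{q-1}|\psi|\,dx.
\]
Since $\rho\to0$ as $s\to\max\varphi$, we get $L(\psi)<0$ for $s$ close to $\max\varphi$.

Next, $\dual{H'(v)}\psi=\dual{H'(v)-H'(\varphi)}\psi$. By \eqref{eq:elem} and the pointwise bounds on $\psi$, its modulus is at most $C\|\nabla y\|_1$ if $p\le2$, and at most $C(\|\nabla y\|_1+\|y\|^{p-1})$ if $p>2$. As $\|v\|\asymp1$ and $H(v)\le C$, the first estimate follows from Lemma \ref{lem:stab}. The second one follows in the same way from \eqref{eq:G}, because $q/m\ge1/2$ when $p\le2q$.
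\end{proof}

\subsection{Case $p<2q$}

We prove Theorem \ref{thm:first}(ii), and Theorem \ref{thm:first}(i) for $p<2q$. For small $s>0$, \eqref{eq:elem} and Lemma \ref{lem:psi} give $H(\varphi+s\psi)\le Cs^2$ and $G(\varphi+s\psi)\le-cs$. Hence, for a small fixed $s$, the odd curve
\[
e(t)=t\big(\varphi+s(1+|t|)^{q-p}\psi\big)
\]
satisfies
\begin{equation}\label{eq:curve}
\tfrac1pH(e(t))+\tfrac1qG(e(t))\le C-c|t|^{2q-p}.
\end{equation}
Also, $|\dual f{e(t)}|\le|t||\dual f\varphi|+C(1+|t|)^{1+q-p}$. So $E(e(t))\to-\infty$ as $t\to\pm\infty$, both when $2q-p>1$ and when $\dual f\varphi=0$. Lemma \ref{lem:link}, with $k=1$ and $Y=\ker\ell$, gives a Cerami sequence $u_n=t_n\varphi+w_n$.

Suppose that $\|u_n\|\to\infty$. By (P1), $|t_n|\to\infty$ and $v_n=u_n/t_n\to\varphi$ in $W$. Put $\eps_n=|t_n|^{q-p}$. By \eqref{eq:scale},
\[
\dual{\A_{\eps_n}(v_n)}\psi=O(|t_n|^{1-p})=o(\eps_n),
\]
whereas $\frac1q\dual{G'(v_n)}\psi\to L(\psi)\ne0$. Thus $|\dual{H'(v_n)}\psi|\ge c\eps_n$, and Lemma \ref{lem:psi} gives
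\begin{equation}\label{eq:low}
H(u_n)=|t_n|^pH(v_n)\ge c|t_n|^{2q-p}.
\end{equation}

On the other hand, $H(u_n)\le C(1+|\dual f{u_n}|)$ by \eqref{eq:cer}. This is $O(|t_n|)$, which contradicts \eqref{eq:low} if $p<2q-1$. If $\dual f\varphi=0$, then $H(u_n)\le C(1+\|w_n\|)$. By Lemma \ref{lem:stab}, $H(u_n)\le C$ for $p\ge2$, and $H(u_n)\le C|t_n|^{2-p}$ for $p<2$. Both bounds contradict \eqref{eq:low}. Hence $\{u_n\}$ is bounded, and a solution exists.\qed

\subsection{Case $p\ge2q$}

Let $\dual f\varphi=0$, and note that now $p>2$. Following the approach of \cite{Tak,DGTU}, we linearize at $\varphi$. Put $Q=Q_1-Q_0$, where
\[
Q_1(y,z)=\intO DA_p(\nabla\varphi)\nabla y\cdot\nabla z\,dx,\qquad Q_0(y,z)=(p-1)\lambda_1\intO\varphi^{p-2}yz\,dx.
\]
The form $Q_1$ is an equivalent scalar product on $\D$. The form $Q$ is nonnegative, since it equals $\frac1pH''(\varphi)$ on $W$. The functional $L$ is continuous on $\D$. Let
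\[
J(z)=\tfrac12Q(z,z)+L(z),\qquad
\mu_\infty=\begin{cases}0&\text{if }p>2q,\\ \inf_\D J&\text{if }p=2q.\end{cases}
\]
By homogeneity, for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{eq:tay}
\begin{aligned}
|A_p(a+b)-A_p(a)-DA_p(a)b|&\le\delta|a|^{p-2}|b|+C_\delta|b|^{p-1},\\
|P_p(a,b)-\tfrac p2DA_p(a)b\cdot b|&\le\delta|a|^{p-2}|b|^2+C_\delta|b|^p.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:inf}
The functional $E$ is bounded below, and $\liminf_{\|u\|\to\infty}E(u)\ge\mu_\infty$. If $p=2q$, then every Cerami sequence at a level $\mu>\mu_\infty$ is bounded.
\end{lemma}
\begin{proof}
For $\|u\|\ge1$, Lemma \ref{lem:stab} and \eqref{eq:G} give $|G(u)|+|\dual fu|\le C(1+H(u)^{1/2})$. So $E$ is bounded below.

Let $u_n=t_n\varphi+w_n$ satisfy $\|u_n\|\to\infty$ and $E(u_n)\le C$. Then $H(u_n)$ is bounded. By \eqref{eq:FT}, $\|w_n\|\le C$, $|t_n|\to\infty$, and $\|w_n\|_\D\le C|t_n|^{1-p/2}\to0$. Hence $w_n\to0$ weakly in $W$ and strongly in $L^p(\Omega)$, and $\dual f{u_n}\to0$.

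Write $u_n=t_n(\varphi+s_nz_n)$ with $s_n=|t_n|^{-p/2}$. Then $\{z_n\}$ is bounded in $\D$, so $z_n\to z$ weakly in $\D$ and strongly in $L^2(\Omega)$. Moreover,
\begin{equation}\label{eq:zn}
s_n^{p-2}\|z_n\|^p=\|w_n\|^p\le C,\qquad s_n^{p-2}\|z_n\|_p^p=\|w_n\|_p^p\to0.
\end{equation}
We have $P_q\ge0$ and $P_q(\varphi,y)\le C(|y|^q+y^2)$. Therefore
\begin{equation}\label{eq:Glow}
\tfrac1qG(u_n)\ge|t_n|^{q-p/2}L(z_n)-C\|w_n\|_q^q-C|t_n|^{q-p}\|z_n\|_2^2=|t_n|^{q-p/2}L(z_n)-o(1).
\end{equation}
Since $H\ge0$, this proves the lemma for $p>2q$.

Let $p=2q$. We have
\[
H(u_n)=s_n^{-2}\intO\big(P_p(\nabla\varphi,s_n\nabla z_n)-\lambda_1P_p(\varphi,s_nz_n)\big)\,dx.
\]
By \eqref{eq:tay} and \eqref{eq:zn}, the second term contributes $-\frac p2Q_0(z,z)+o(1)$. For the first term, we use the convexity inequality
\[
P_p(a,b)\ge P_p(a,b')+p\big(A_p(a+b')-A_p(a)\big)\cdot(b-b')
\]
with $b'=s_n\nabla\zeta$ and $\zeta\in C_0^\infty(\Omega)$. By \eqref{eq:tay} and the boundedness of $\|z_n\|_\D$ and $\|\nabla z_n\|_1$, the lower limit of the first term is at least $\frac p2Q_1(\zeta,\zeta)+pQ_1(\zeta,z-\zeta)$. Letting $\zeta\to z$ in $\D$, we obtain
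\begin{equation}\label{eq:Hlow}
\liminf\tfrac1pH(u_n)\ge\tfrac12Q(z,z).
\end{equation}
Together with \eqref{eq:Glow}, this gives $\liminf E(u_n)\ge J(z)\ge\mu_\infty$.

Suppose in addition that $\{u_n\}$ is a Cerami sequence at a level $\mu$. Since $|t_n|^{q-p}=s_n$, \eqref{eq:scale} gives $\A_{s_n}(\varphi+s_nz_n)=o(s_n)$. We divide by $s_n$ and test with $\zeta\in C_0^\infty(\Omega)$. By \eqref{eq:zn}, $s_n^{p-2}\|z_n\|^{p-1}\to0$, so \eqref{eq:tay} yields
\[
Q(z,\zeta)+L(\zeta)=0.
\]
Thus $z$ minimizes the convex functional $J$, and $\mu_\infty=-\frac12Q(z,z)$. Finally, \eqref{eq:cer} and \eqref{eq:Hlow} give $\mu=-\lim\frac1pH(u_n)\le\mu_\infty$.
\end{proof}

We can now complete the proof of Theorem \ref{thm:first}(i). If $f=0$, then $u=0$ is a solution. Otherwise $\inf_WE<0$, because $E(su)=-s\dual fu+o(s)$ as $s\to0$. Whenever $\inf_WE<\mu_\infty$, minimizing sequences are bounded by Lemma \ref{lem:inf}, and the infimum is attained by weak lower semicontinuity. This settles $p>2q$.

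It remains to consider $p=2q$ with $\inf_WE\ge\mu_\infty$. For $\zeta\in W$,
\begin{equation}\label{eq:lim}
E\big(t(\varphi+|t|^{-q}\zeta)\big)\to J(\zeta)\quad\text{as }t\to\pm\infty,
\end{equation}
so $\inf_WE=\mu_\infty$. On $\ker\ell$ the functional $E$ is coercive and attains a minimum $\gamma\ge\mu_\infty$. If $\gamma=\mu_\infty$, the minimizer is a global one.

If $\gamma>\mu_\infty$, choose $\zeta\in W$ with $J(\zeta)<\gamma$. By \eqref{eq:lim}, Lemma \ref{lem:link} applies with $Y=\ker\ell$ and $h_0(\pm1)=\pm T(\varphi+T^{-q}\zeta)$ for large $T$. It gives a Cerami sequence at a level $\mu\ge\gamma>\mu_\infty$, which is bounded by Lemma \ref{lem:inf}.\qed

\section{Proofs. Nonexistence}\label{sec:non}

The first lemma is known \cite{FGTT}, and we recall its proof.

\begin{lemma}\label{lem:pure}
If $g\in L^\infty(\Omega)$ and $0\not\equiv g\ge0$, then $\frac1pH'(v)=g$ has no solution $v\in W$.
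\end{lemma}
\begin{proof}
Testing with $v^-=\min\{v,0\}$ gives $0\le H(v^-)=\intO gv^-dx\le0$. So $v^-$ is a multiple of $\varphi$, and this multiple is zero. By (P2), $v\asymp\varphi$, and $\zeta=\varphi^p/v^{p-1}$ belongs to $W$. With $h=v/\varphi$, Picone's identity gives
\begin{equation}\label{eq:pic2}
\tfrac1p\dual{H'(v)}\zeta=-\intO P_p\big(\nabla v/h,\,-b(v)/h\big)\,dx\le0.
\end{equation}
This contradicts $\intO g\zeta\,dx>0$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $v=\varphi+y\in W$, where $\ell(y)=0$ and $\|y\|_{C^1(\overline\Omega)}$ is sufficiently small. Put $\zeta=\varphi^p/v^{p-1}$. Then, for all $\eps>0$,
\[
\dual{\A_\eps(v)}v\ge-C\eps^2,\qquad\dual{\A_\eps(v)}\zeta\le C\eps^2.
\]
\end{lemma}
\begin{proof}
The function $h=v/\varphi$ is uniformly close to $1$. The identity \eqref{eq:pic2} holds for this $v$ as well. With \eqref{eq:elem} and \eqref{eq:pic}, it gives $\frac1p\dual{H'(v)}\zeta\le-cH(v)$.

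Since $\nabla\zeta=ph^{1-p}\nabla\varphi-(p-1)h^{-p}\nabla v$, we have $|\nabla(\zeta-v)|\le C(|y|/\varphi+|\nabla y|)$. The functions $v$ and $\nabla v$ are uniformly bounded. So Hardy's inequality in $W_0^{1,r}(\Omega)$ and Lemma \ref{lem:stab} yield
\[
|G(v)|+|\dual{G'(v)}{\zeta-v}|\le C\|\nabla y\|_r\le CH(v)^{1/2}.
\]
Consequently,
\[
\dual{\A_\eps(v)}v\ge H(v)-C\eps H(v)^{1/2},\qquad\dual{\A_\eps(v)}\zeta\le-cH(v)+C\eps H(v)^{1/2}.
\]
Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}(iii)]
Suppose that $u_n$ is a solution for $f=f_0+M_ng$, where $|M_n|\to\infty$. Changing the signs of $u_n$ and $f_0$ if necessary, we may assume $M_n\to+\infty$. The equation implies $\|u_n\|\to\infty$ and $M_n\le C\|u_n\|^{p-1}$. By (P2), $u_n/\|u_n\|$ converges in $C^1(\overline\Omega)$ to a nonzero solution $v$ of $\frac1pH'(v)=\nu g$ with $\nu\ge0$. By Lemma \ref{lem:pure}, $\nu=0$.

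Thus $u_n=t_nv_n$, where $t_n=\ell(u_n)$, $|t_n|\to\infty$, and $v_n\to\varphi$ in $C^1(\overline\Omega)$. By \eqref{eq:scale},
\[
\A_{\eps_n}(v_n)=\sgn(t_n)|t_n|^{1-p}(f_0+M_ng),\qquad\eps_n=|t_n|^{q-p}.
\]
We test with $\varphi^p/v_n^{p-1}$ if $t_n>0$, and with $v_n$ if $t_n<0$. Both test functions converge uniformly to $\varphi$. In either case, Lemma \ref{lem:two} gives
\[
cM_n-C\le C|t_n|^{p-1}\eps_n^2=C|t_n|^{2q-1-p}.
\]
The right-hand side is bounded for $p\ge2q-1$, a contradiction.
\end{proof}

\section{Proofs. Higher eigenvalues}\label{sec:high}

\subsection{Case $N=1$}

Let $\Omega=(0,\omega)$. The eigenvalues are $\lambda_k=k^p\lambda_1$. They are simple, with eigenfunctions $\varphi_k(x)=\varphi(kx)$, where $\varphi$ is extended as an odd $2\omega$-periodic function. Initial value problems for the eigenvalue equation are uniquely solvable, see \cite[Chapter 1]{DoR}. Hence $\beta_k=k^q\beta_*$, and all pairs outside $\Sigma$ are regular by Theorem \ref{thm:gen}(i). In view of Theorem \ref{thm:first}, it remains to consider $E=E_{\lambda_k,\beta_k}$ with $k\ge2$. The symbols $H$, $G$, $\A_\eps$, $\psi$, $e$ keep their meaning from Section \ref{sec:II}.

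We first set up a decomposition used in both parts of the proof. Let $\|u_n\|\to\infty$, and let $u_n/\|u_n\|$ converge in $W$ to a multiple of $\varphi_k$. For large $n$, $u_n$ has zeros $0=x_0<\dots<x_k=\omega$ with $x_i\to i\omega/k$. Omitting the index $n$, put
\[
\rho_i=\frac{x_i-x_{i-1}}\omega,\qquad d_i=k\rho_i-1,\qquad u_n(x_{i-1}+\rho_ix)=t_iv_i(x)\ \text{ for }x\in\Omega,
\]
where $\ell(v_i)=1$. Then $d_i\to0$, $v_i\to\varphi$ in $W$, and
\begin{equation}\label{eq:sum}
d_1+\dots+d_k=0.
\end{equation}
With $t=|t_1|\to\infty$, we have $|t_i|/t\to1$. Let $\eps=t^{q-p}$ and $\eps_i=(|t_i|/\rho_i)^{q-p}\asymp\eps$.

For $\zeta\in W$, let $\zeta^{(i)}$ be its affine copy on $(x_{i-1},x_i)$, extended by zero. The change of variables turns $(\lambda_k,\beta_k)$ into $((1+d_i)^p\lambda_1,(1+d_i)^q\beta_*)$. Therefore, uniformly for bounded $\zeta\in W$,
\begin{equation}\label{eq:star}
\dual{\A_{\eps_i}(v_i)}\zeta=d_i\Big(p\lambda_1\intO\varphi^{p-1}\zeta\,dx+o(1)\Big)+\sgn(t_i)\Big(\frac{\rho_i}{|t_i|}\Big)^{p-1}\dual{E'(u_n)+f}{\zeta^{(i)}}.
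\end{equation}
We write $\sigma=p\lambda_1\|\varphi\|_p^p$.

\begin{proof}[Proof of Theorem \ref{thm:1d} for $p<2q-1$]
For $\xi\in S^{k-1}$, let $h_0(\xi)$ be the function whose restriction to the $i$-th nodal interval of $\varphi_k$ is the affine copy of $e(T\xi_i)/k$. The map $h_0$ is odd. By \eqref{eq:curve},
\[
E(h_0(\xi))\le\frac1k\sum_i\big(C-c|T\xi_i|^{2q-p}\big)+CT,
\]
which tends to $-\infty$ uniformly in $\xi$ as $T\to\infty$. Since $\lambda_k<\lambda_{k+1}$, Lemmas \ref{lem:link} and \ref{lem:Y} give a Cerami sequence $\{u_n\}$.

Suppose that $\|u_n\|\to\infty$. By (P1), the decomposition above applies. The last term in \eqref{eq:star} is $O(t^{1-p})=o(\eps^2)$. Taking $\zeta=v_i$ and using Lemma \ref{lem:psi}, we get
\[
(\sigma+o(1))d_i\ge H(v_i)-C\eps H(v_i)^{1/2}-o(\eps^2)\ge-C\eps^2.
\]
By \eqref{eq:sum}, $|d_i|\le C\eps^2$ for all $i$. Now \eqref{eq:star} with $\zeta=\psi$ gives $\dual{\A_{\eps_i}(v_i)}\psi=O(\eps^2)$. As in the derivation of \eqref{eq:low}, it follows that $H(v_i)\ge c\eps^2$. Using \eqref{eq:sum} once more, we obtain
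\begin{align*}
H_{\lambda_k}(u_n)&=\sum_i|t_i|^p\rho_i^{1-p}\big(H(v_i)-(\sigma+o(1))d_i\big)\\
&=k^{p-1}t^p\Big(\sum_i(1+o(1))H(v_i)+o(\eps^2)\Big)\ge ct^{2q-p}.
\end{align*}
But $H_{\lambda_k}(u_n)=O(t)$ by \eqref{eq:cer}, a contradiction. So $\{u_n\}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d} for $p\ge2q-1$]
Let $g$ be the characteristic function of $(0,\omega/(2k))$. Suppose that $u_n$ is a solution for $f=M_ng$ with $M_n\to+\infty$. As in Section \ref{sec:non}, $u_n/\|u_n\|$ converges in $C^1(\overline\Omega)$ to a nonzero solution of $-\Delta_pv=\lambda_k|v|^{p-2}v+\nu g$ with $\nu\ge0$.

On $(\omega/(2k),\omega)$, the function $v$ is a multiple of $\varphi_k$, so $v(\omega/k)=0$. Since $\lambda_k$ is the first eigenvalue of $(0,\omega/k)$, Lemma \ref{lem:pure} on that interval gives $\nu=0$. Hence the decomposition applies, and $v_i\to\varphi$ in $C^1(\overline\Omega)$.

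For $i\ge2$ and large $n$, the last term in \eqref{eq:star} vanishes. Taking $\zeta=v_i$ and $\zeta=\varphi^p/v_i^{p-1}$, we get $|d_i|\le C\eps^2$ from Lemma \ref{lem:two}. By \eqref{eq:sum}, also $|d_1|\le C\eps^2$.

Finally, we use \eqref{eq:star} for $i=1$, with $\zeta=\varphi^p/v_1^{p-1}$ if $t_1>0$ and $\zeta=v_1$ if $t_1<0$. Lemma \ref{lem:two} gives $M_nt^{1-p}\le C\eps^2$. Thus $M_n\le Ct^{2q-1-p}\le C$, a contradiction.
\end{proof}

\subsection{Case $p=2$}

\begin{proof}[Proof of Theorem \ref{thm:two}(i)]
Write $\phi=\phi_k$ and $B=\frac1qG_{\beta_k}'$, so that $L_k=B(\phi)$. Since $q<2$, we have $\|B(u)-B(v)\|_*\le C\|u-v\|^{q-1}$. The operator
\[
\mathcal T\xi=\sum_{j\ne k}\frac{\dual\xi{\phi_j}}{\lambda_j-\lambda_k}\,\phi_j
\]
is bounded from $W^*$ to $W$, and $\kappa_k=L_k(\mathcal TL_k)$. A solution $u=t\phi+w$, with $w$ orthogonal to $\phi$ in $L^2(\Omega)$, satisfies
\[
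w=\mathcal Tf-\mathcal TB(u),\qquad\dual f\phi=\dual{B(u)}\phi.
\]
The constants below depend on $f$ only through a bound for $\|\mathcal Tf\|$. The first equation gives $\|w\|\le C(1+|t|^{q-1})$. In particular, $u$ and $\dual f\phi$ are bounded when $|t|\le1$.

For $|t|\ge1$, put $y=w/t$ and $\eps=|t|^{q-2}$. Then $\|y\|\le C\eps$ and $|t|^{-1}\le\eps^q$, so
\[
y=t^{-1}\mathcal Tf-\eps\mathcal TB(\phi+y)=-\eps\mathcal TL_k+O(\eps^q).
\]
We also have
\[
\big|A_q(a+b)\cdot a-|a|^q-(q-1)A_q(a)\cdot b\big|\le C|b|^q,
\]
by Taylor's formula if $|b|\le|a|/2$, and term by term otherwise. Since $G_{\beta_k}(\phi)=0$, this gives $\dual{B(\phi+y)}\phi=(q-1)L_k(y)+O(\|y\|^q)$. Therefore
\begin{equation}\label{eq:red}
\sgn(t)\dual f\phi=-(q-1)\kappa_k|t|^{2q-3}+O\big(|t|^{q^2-q-1}\big).
\end{equation}
The remainder is bounded, because $q\le(1+\sqrt5)/2$.

If $q\le3/2$ or $\kappa_k=0$, then \eqref{eq:red} bounds $|\dual f\phi|$. Since $\mathcal T\phi=0$, there is then no solution for any $f$ within distance $1$ of $M\phi$ when $M$ is large.

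If $q>3/2$ and $\kappa_k\ne0$, then \eqref{eq:red} bounds all solutions with the sources $sf$, $0\le s\le1$. These solutions are the fixed points of the compact homotopy
\[
u\mapsto(-\Delta-\Delta_q)^{-1}\big(\lambda_ku+\beta_k|u|^{q-2}u+sf\big),
\]
which is odd for $s=0$. By Borsuk's theorem, the Leray--Schauder degree on a large ball is odd. So a solution exists for $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(ii)]
For a planar domain $D$, let $\phi_D$ be its $L^2$-normalized positive first eigenfunction. The quotient $R(\phi_D)/\lambda_1(D)^{q/2}$ is invariant under dilations. For the rectangles $(0,\pi)\times(0,n\pi)$, it tends to $1$ as $n\to\infty$. For the square, it exceeds $1$ by the strict concavity of $s\mapsto s^{q/2}$. Rounding the corners and rescaling, we find smooth convex domains $D_1,D_2$ with disjoint closures such that
\[
\lambda_1(D_1)=\lambda_1(D_2),\qquad R(\phi_{D_1})\ne R(\phi_{D_2}).
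\]

Let $\Omega_n$ be smooth domains obtained by joining $D_1$ and $D_2$ with channels that shrink to a segment. Let $\Phi_s$, $|s|\le s_0$, be a smooth family of diffeomorphisms of $\R^2$ which equal the identity near $\overline{D_1}$ and a dilation by $e^s$ near $\overline{D_2}$. Put $\Omega_{n,s}=\Phi_s(\Omega_n)$.

We use the standard convergence result for Dirichlet dumbbells, see, e.g., \cite{Dan}. If $s_n\to s$, the eigenvalues of $\Omega_{n,s_n}$ converge to those of $D_1\cup\Phi_s(D_2)$. Along a subsequence, the eigenfunctions converge in $H^1(\R^2)$ to an orthonormal eigenbasis of this union.

For small $s_0$, the limit sets satisfy $\lambda_2<\lambda_3$. Hence, for large $n$, $\lambda_2(\Omega_{n,s})$ is simple for all $|s|\le s_0$, and $\lambda_3-\lambda_2\ge c$. So $\kappa_2$ and $\int_{D_1}\phi_2^2\,dx$ depend continuously on $s$. Write
\[
\kappa_2=-\frac{L_2(\phi_1)^2}{\lambda_2-\lambda_1}+\sum_{j\ge3}\frac{L_2(\phi_j)^2}{\lambda_j-\lambda_2}.
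\]
The sum is at most $C\|L_2\|_*^2$, which is bounded uniformly in $n$ and $s$.

Take first $s=s_0$. As $n\to\infty$, we have $\phi_2\to\pm\phi_{D_1}$, the limit of $\phi_1$ is supported in the other component, and $\lambda_2-\lambda_1$ stays away from zero. So the first term tends to $0$. The limit of $L_2$ is nonzero by Lemma \ref{lem:psi} applied on $D_1$. By Fatou's lemma, the lower limit of the sum is positive. Thus $\kappa_2(\Omega_{n,s_0})>0$ for large $n$.

Next, $\int_{D_1}\phi_2^2\,dx$ tends to $1$ for $s=s_0$ and to $0$ for $s=-s_0$. Choose $s_n$ at which it equals $1/2$. Then necessarily $s_n\to0$, and so $\lambda_2-\lambda_1\to0$. Up to signs,
\[
\phi_2\to\frac{\phi_{D_1}\pm\phi_{D_2}}{\sqrt2},\qquad\phi_1\to\frac{\phi_{D_1}\mp\phi_{D_2}}{\sqrt2}.
\]
The limit $\beta$ of $\beta_2$ satisfies $G_\beta(\phi_{D_1})=-G_\beta(\phi_{D_2})$. This number is nonzero, since $R(\phi_{D_1})\ne R(\phi_{D_2})$. Therefore
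\[
|L_2(\phi_1)|\to2^{-q/2}\,|G_\beta(\phi_{D_1})-G_\beta(\phi_{D_2})|>0,
\]
and $\kappa_2(\Omega_{n,s_n})\to-\infty$. For a large fixed $n$, the intermediate value theorem gives $s$ with $\kappa_2(\Omega_{n,s})=0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AH} Allegretto, W., \& Huang, Y. (1998). A Picone's identity for the $p$-Laplacian and applications. Nonlinear Anal., 32, 819--830.

\bibitem{Bnon} Bobkov, V. (2026). Non-Ljusternik--Schnirelman eigenvalues of the pure $p$-Laplacian exist. arXiv:2604.01138.

\bibitem{B26} Bobkov, V. (2026). On the generalized Fredholm alternative for the $p$-Laplacian with resonant subhomogeneous terms. arXiv:2609.25768.

\bibitem{BK} Bobkov, V., \& Kolonitskii, S. (2023). Improved Friedrichs inequality for a subhomogeneous embedding. J. Math. Anal. Appl., 527. arXiv:2210.14111.

\bibitem{BT18} Bobkov, V., \& Tanaka, M. (2018). Remarks on minimizers for $(p,q)$-Laplace equations with two parameters. Commun. Pure Appl. Anal., 17, 1219--1253.

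\bibitem{BT} Bobkov, V., \& Tanaka, M. (2018). On the Fredholm-type theorems and sign properties of solutions for $(p,q)$-Laplace equations with two parameters. arXiv:1807.07727.

\bibitem{BT22} Bobkov, V., \& Tanaka, M. (2020). Multiplicity of positive solutions for $(p,q)$-Laplace equations with two parameters. arXiv:2007.11623.

\bibitem{BT24} Bobkov, V., \& Tanaka, M. (2023). Abstract multiplicity results for $(p,q)$-Laplace equations with two parameters. arXiv:2308.16581.

\bibitem{Dan} Daners, D. (2008). Domain perturbation for linear and semi-linear boundary value problems. In Handbook of Differential Equations: Stationary Partial Differential Equations, Vol. VI. Elsevier.

\bibitem{DoR} Do\v sl\'y, O., \& \v Reh\'ak, P. (2005). Half-Linear Differential Equations. Elsevier.

\bibitem{DGTU} Dr\'abek, P., Girg, P., Tak\'a\v c, P., \& Ulm, M. (2004). The Fredholm alternative for the $p$-Laplacian: bifurcation from infinity, existence and multiplicity. Indiana Univ. Math. J., 53, 433--482.

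\bibitem{DR} Dr\'abek, P., \& Robinson, S. B. (1999). Resonance problems for the $p$-Laplacian. J. Funct. Anal., 169, 189--200.

\bibitem{FGTT} Fleckinger, J., Gossez, J.-P., Tak\'a\v c, P., \& de Th\'elin, F. (1995). Existence, nonexistence et principe de l'antimaximum pour le $p$-laplacien. C. R. Acad. Sci. Paris S\'er. I, 321, 731--734.

\bibitem{FT} Fleckinger-Pell\'e, J., \& Tak\'a\v c, P. (2002). An improved Poincar\'e inequality and the $p$-Laplacian at resonance for $p>2$. Adv. Differential Equations, 7, 951--971.

\bibitem{FNSS} Fu\v c\'ik, S., Ne\v cas, J., Sou\v cek, J., \& Sou\v cek, V. (1973). Spectral Analysis of Nonlinear Operators. Lecture Notes in Math. 346. Springer.

\bibitem{Jea} Jeanjean, L. (1999). On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$. Proc. Roy. Soc. Edinburgh Sect. A, 129, 787--809.

\bibitem{MMP} Motreanu, D., Motreanu, V. V., \& Papageorgiou, N. (2014). Topological and Variational Methods with Applications to Nonlinear Boundary Value Problems. Springer.

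\bibitem{Str} Struwe, M. (1988). The existence of surfaces of constant mean curvature with free boundaries. Acta Math., 160, 19--64.

\bibitem{Tak} Tak\'a\v c, P. (2002). On the Fredholm alternative for the $p$-Laplacian at the first eigenvalue. Indiana Univ. Math. J., 51, 187--238.

\bibitem{Wil} Willem, M. (1996). Minimax Theorems. Birkh\"auser.

\bibitem{YZ} Yessirkegenov, N., \& Zhangirbayev, A. (2026). Explicit sharp gradient stability of the $L^p$-Poincar\'e inequality and fundamental gaps for the Dirichlet $p$-Laplacian operator. arXiv:2610.27281.

\end{thebibliography}
\end{document}
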